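\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^1}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The least dilation constant]{The least dilation constant of a metric measure space and its extremal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soria and Tradacete proved that doubling constants are at least 2 on any metric space with more than one point. We show that, if the radius is multiplied by an arbitrary $\lambda>1$ instead of 2, the sharp bound is $\min\{\lambda,2\}$, and we find all the complete extremal spaces for $1<\lambda<2$. We also prove that the original inequality is strict on every complete connected space other than an interval or a circle, and that a complete space carries at most one measure with doubling constant 2, up to a factor.
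\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $(X,d)$ be a metric space with more than one point, and let $\mu$ be a Borel measure which is positive and finite on all the balls $B(x,r)=\{y\in X:d(x,y)<r\}$. For $\lambda>1$, set
$$
C_\mu(\lambda)=\sup_{x\in X,\,r>0}\frac{\mu(B(x,\lambda r))}{\mu(B(x,r))}.
$$

\begin{definition}
The least $\lambda$-dilation constant of $(X,d)$ is
$$
C_{(X,d)}(\lambda)=\inf_\mu C_\mu(\lambda)\in[1,\infty],
$$
where $\mu$ runs over all such measures. For $\lambda=2$ we write $C_\mu$ and $C_{(X,d)}$.
\end{definition}

The least doubling constant $C_{(X,d)}$ was introduced by Soria and Tradacete, whose main result is that $C_{(X,d)}\ge2$ \cite[Theorem 3.1]{ST}. We will prove (Theorem~\ref{t:main}) that this is one case of the sharp inequality
\begin{equation}\label{e:main}
C_{(X,d)}(\lambda)\ge\min\{\lambda,2\},\qquad\lambda>1.
\end{equation}
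We then study equality for complete spaces. If $X$ is connected, then $C_{(X,d)}>2$ unless $X$ is isometric to an interval or a circle (Theorem~\ref{t:conn}). If $X$ is disconnected and $C_{(X,d)}=2$, then $X$ is organized as a binary tree of clusters, which determines the minimizing measure (Theorem~\ref{t:two}). For every $1<\lambda<2$, the extremal spaces are exactly the intervals and an explicit list of abelian groups (Theorem~\ref{t:class}).

Two examples explain the form of \eqref{e:main} and show that it cannot be improved. The Lebesgue measure on $\R$ has $C_\mu(\lambda)=\lambda$, and the counting measure on two points has $C_\mu(\lambda)=2$. Note that iterating the theorem of \cite{ST} gives only $C_\mu(\lambda)\ge2^{1/\lceil\log_\lambda2\rceil}$, which is $\sqrt2$ on the whole range $\sqrt2\le\lambda<2$. The standard estimate $C_\mu(\lambda)\ge\lambda^{\dim X}$ does not give \eqref{e:main} for spaces of dimension less than 1.

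Since \cite{ST}, the least doubling constant has been studied on graphs in \cite{DST1,DST2}. Benito F. de la Cigo\~na, Cabrera Linares, Conde Alonso and Tradacete \cite{BCCT} proved that it is attained on complete spaces, and that the minimizer is unique on $\R$ and $\R^2$, but not on Euclidean $\R^n$ for $n\ge3$. Their link between minimizers and superharmonic functions has a counterpart in Lemma~\ref{l:arc}. The closest result to Theorem~\ref{t:class} is due to Bate \cite{Ba}, who showed that there are exactly three 1-uniform spaces, that is, spaces with $\mu(B(x,r))=cr$ for all $x$ and $r$. Our groups are his two disconnected examples and compact open subgroups of them, and Theorem~\ref{t:class} extends his classification from this identity to an inequality for a single $\lambda$. See also \cite[Section 8.1]{St} for a characterization of the circle by its volume growth.

Section~\ref{s:pre} contains notation and preliminary facts, and \eqref{e:main} is proved in Section~\ref{s:low}. Section~\ref{s:conn} deals with connected spaces, Section~\ref{s:two} with equality for $\lambda=2$, and Section~\ref{s:class} with equality for $\lambda<2$. Some examples are collected in Section~\ref{s:ex}.

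\section{Preliminary results}\label{s:pre}

Spaces and measures are always as in the introduction. We write $F_x(r)=\mu(B(x,r))$, and $\overline{B(x,r)}$ is the closure of the open ball. Since nonempty open sets have positive measure,
\begin{equation}\label{e:null}
U\text{ open and }\mu(U\setminus E)=0\quad\Longrightarrow\quad U\subset\overline E.
\end{equation}
By iteration,
\begin{equation}\label{e:iter}
F_x(R)\le C_\mu(\lambda)^{\lceil\log_\lambda(R/r)\rceil}F_x(r),\qquad0<r\le R.
\end{equation}
In particular, if $C_\mu(\lambda)\le\lambda$, then
\begin{equation}\label{e:mono}
\frac{F_x(R)}R\le\lambda\,\frac{F_x(r)}r\quad(r\le R)\qquad\text{and}\qquad\frac{F_x(R)}R\le\limsup_{r\to0}\frac{F_x(r)}r,
\end{equation}
where the second estimate comes from the radii $r=\lambda^{-j}R$.

For $\lambda=2$, the two parts of the next lemma can be found in \cite[Lemma 1]{Sa} and \cite{BCCT}, respectively.

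\begin{lemma}\label{l:complete}
Suppose that $C_\mu(\lambda)<\infty$.
\begin{enumerate}[(i)]
\item The measure $\tilde\mu(E)=\mu(E\cap X)$ on the completion of $X$ has $C_{\tilde\mu}(\lambda)\le C_\mu(\lambda)$.
\item If $X$ is complete, then its closed bounded subsets are compact, and the infimum $C_{(X,d)}(\lambda)$ is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ be in the completion and $r'<r''<r$. For $x'\in X$ close to $x$,
$$
\tilde\mu(B(x,\lambda r'))\le F_{x'}(\lambda r'')\le C_\mu(\lambda)F_{x'}(r'')\le C_\mu(\lambda)\tilde\mu(B(x,r)).
$$
Now let $r'\uparrow r$.

(ii) The measure $\mu$ is doubling, so balls are totally bounded \cite[Corollary 2.3]{ST}. Take a minimizing sequence $\mu_n$ giving measure 1 to a fixed ball. By \eqref{e:iter}, the measures of each ball stay bounded and bounded away from 0. Hence a subsequence converges vaguely to some $\nu$ which is positive and finite on balls. For $r'<r$,
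$$
\nu(B(x,\lambda r'))\le\liminf_n\mu_n(B(x,\lambda r'))\le C_{(X,d)}(\lambda)\,\nu(B(x,r)),
$$
and again we let $r'\uparrow r$.
\end{proof}

From now on, unless otherwise stated, $X$ is complete and $C_\mu(\lambda)<\infty$.

A \emph{block} is a nonempty compact open subset of $X$. The \emph{sides} of a block $A\ne X$ are $A$ and $X\setminus A$, and $\delta(A)>0$ is the distance between them. We put $\delta(X)=\infty$. For $z\in X$, let $\rho_A(z)$ be the distance from $z$ to the opposite side; this is a continuous function of $z$. A point $w$ of the opposite side with $d(z,w)=\rho_A(z)$ is a \emph{partner} of $z$ (for $A$). Partners exist by compactness, they satisfy $\rho_A(w)\le\rho_A(z)$, and
\begin{equation}\label{e:add}
F_z(\rho_A(z)+s)\ge F_z(\rho_A(z))+F_w(s),\qquad0<s\le\rho_A(w),
\end{equation}
because the two balls on the right lie on opposite sides and inside the ball on the left.

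\section{On the lower bound $C_{(X,d)}(\lambda)\ge\min\{\lambda,2\}$}\label{s:low}

Our first goal is the following result.

\begin{theorem}\label{t:main}
For every metric space with $|X|>1$, complete or not, and every $\lambda>1$, we have $C_{(X,d)}(\lambda)\ge\min\{\lambda,2\}$.
\end{theorem}

As in \cite{ST}, we argue according to whether the space has a gap. The new ingredient is the next lemma, whose proof uses R\'enyi's expansions in base $\lambda$ \cite{Re}.

\begin{lemma}\label{l:beta}
Let $1<\lambda\le2$, $C>0$, and let $G:(0,2]\to[0,\infty)$ satisfy $G(1)>0$ and
$$
G(1+s)\ge G(1)+G(s),\qquad G(\lambda s)\le CG(s),\qquad0<s\le1.
$$
Then $C\ge\lambda$. If $C=\lambda$, then $G(t)\ge tG(1)$ for $0<t\le2$.
\end{lemma}

\begin{proof}
Given $t_0=t\in(0,1]$, put $a_k=1$ if $\lambda t_{k-1}>1$ and $a_k=0$ otherwise, and let $t_k=\lambda t_{k-1}-a_k\in(0,1]$. Then $t=\sum_{k\ge1}a_k\lambda^{-k}$ and
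$$
CG(t_{k-1})\ge G(a_k+t_k)\ge a_kG(1)+G(t_k).
$$
Therefore $G(t)\ge G(1)\sum_ka_kC^{-k}$. For $t=1$ this says that $\sum_ka_k\lambda^{-k}\ge\sum_ka_kC^{-k}$, with $a_1=1$, so $C\ge\lambda$. For $C=\lambda$ it says that $G(t)\ge tG(1)$ on $(0,1]$, and the first hypothesis extends this to $(1,2]$.
\end{proof}

\begin{proposition}\label{p:gap}
If $X$ has a block $A\ne X$ and $1<\lambda\le2$, then $C_\mu(\lambda)\ge\lambda$.
\end{proposition}

\begin{proof}
Take $x\in A$ and $y\notin A$ with $d(x,y)=\delta(A)=\rho$. Each is a partner of the other, so by \eqref{e:add} Lemma~\ref{l:beta} applies to $G(t)=F_x(t\rho)+F_y(t\rho)$ and $C=C_\mu(\lambda)$.
\end{proof}

The other case is the packing argument of \cite{ST}.

\begin{proposition}\label{p:nogap}
If $X$ has no block $A\ne X$, then $C_\mu(\lambda)\ge\lambda$ for every $\lambda>1$.
\end{proposition}

\begin{proof}
Let $R=d(x,y)>0$. The function $d(x,\cdot)$ takes every value $t\in(0,R)$, since otherwise $B(x,t)$ would be a block. For $1\le i\le N$, choose $x_i$ at distance $(2i-1)R/(2N)$ from $x$. The balls $B(x_i,R/(2N))$ are disjoint and lie in $B(x,R)$, which in turn lies in each $B(x_i,2R)$. Applying \eqref{e:iter} to the one of least measure gives $N\le C_\mu(\lambda)^{1+\log_\lambda(4N)}$. Take logarithms and let $N\to\infty$.
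\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma~\ref{l:complete} we may assume that $X$ is complete. The two propositions settle the case $\lambda\le2$, and $C_\mu(\lambda)$ is nondecreasing in $\lambda$.
\end{proof}

\section{The case of equality for connected spaces}\label{s:conn}

By an \emph{interval} we mean a nondegenerate closed interval of $\R$, bounded or not, and by a \emph{circle} we mean $\R/L\Z$ with the quotient metric. We write $\HH$ for the one-dimensional Hausdorff measure.

\begin{theorem}\label{t:conn}
Let $X$ be complete and connected, and let $\lambda>1$. Then $C_\mu(\lambda)=\lambda$ if and only if $X$ is isometric to an interval or a circle and $\mu$ is a multiple of $\HH$. Every other complete connected space has $C_{(X,d)}(\lambda)>\lambda$, and in particular $C_{(X,d)}>2$.
\end{theorem}

In the auxiliary results below we assume that $C_\mu(\lambda)\le\lambda$, but not that $X$ is connected. By \eqref{e:mono}, $F_x(r)\ge cr$ for $r\le1$ and $x$ in a given bounded set. Such a set is thus covered by $O(1/r)$ balls of radius $r$, and so $\HH$ is finite on bounded sets. In particular, all arcs are rectifiable.

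\begin{lemma}\label{l:arc}
Let $\gamma:[0,L]\to X$ parametrize an arc by length. Then $\mu(\gamma(E))=\int_Ef$ for all Borel sets $E$, where $f$ is positive, continuous and concave on $[0,L]$, and
\begin{equation}\label{e:dens}
F_{\gamma(t)}(r)\le2f(t)r,\qquad0\le t\le L,\quad r>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(E)=\mu(\gamma(E))$, and let $f$ be the density of the absolutely continuous part of $\nu$. For almost every $t$ we have, as $h,r\to0$,
$$
\frac{d(\gamma(t+h),\gamma(t))}{|h|}\to1,\qquad\frac{\nu((t-r,t+r))}{2r}\to f(t),\qquad\frac{\mu(B(\gamma(t),r)\setminus\gamma([0,L]))}r\to0.
$$
These are, in order, the theorem on the metric derivative, Lebesgue's differentiation theorem, and the fact that a locally finite measure has 1-density zero at $\HH$-almost every point of a null set; see \cite[Sections 4.1 and 2.4]{AT}. As $\gamma$ is a homeomorphism onto its image, they give $F_{\gamma(t)}(r)/(2r)\to f(t)$. By \eqref{e:mono}, estimate \eqref{e:dens} holds for almost every $t$.

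Let $\phi\ge0$ be smooth with compact support in $(0,L)$, and let $\phi_r(t)$ be its mean on $(t-r,t+r)$. Since $\gamma$ is 1-Lipschitz, for small $r$ we get
$$
\int\phi_r\,d\nu=\int\phi(t)\frac{\nu((t-r,t+r))}{2r}\,dt\le\int\phi f\,dt\le\int\phi\,d\nu.
$$
Now $(\phi_r-\phi)/r^2\to\phi''/6$ uniformly, so $\nu''\le0$ in the sense of distributions. Hence, on $(0,L)$, the measure $\nu$ has a concave density, which we take as $f$. Being nonnegative, it extends continuously to $[0,L]$. The function $x\mapsto F_x(r)$ is lower semicontinuous, so \eqref{e:dens} holds for every $t$. This shows that $f>0$ and that $\nu$ has no atoms at $0$ or $L$.
\end{proof}

\begin{lemma}\label{l:nbhd}
If $Y\subset X$ is closed and all its components are unbounded, then each $x\in Y$ has a neighborhood in $Y$ which is a nondegenerate continuum.
\end{lemma}

\begin{proof}
Every component of the compact set $E=\{y\in Y:d(x,y)\le2\}$ has a point at distance 2 from $x$. Otherwise it would lie in a relatively clopen subset of $E$ with no such point, and this would be a bounded clopen subset of $Y$. Thus the components of $E$ that meet $B(x,1)$ have $\HH\ge1$, and there are finitely many of them. The one containing $x$ is the required neighborhood.
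\end{proof}

\begin{proposition}\label{p:comp}
Let $K\subset X$ be clopen and connected, with $|K|>1$. Then $K$ is isometric to an interval or a circle, on which $\mu$ is a multiple of $\HH$. If $K$ is unbounded, then $K=X$.
\end{proposition}

\begin{proof}
Suppose that three arcs have a common endpoint $x$ and are otherwise disjoint. Applying Lemma~\ref{l:arc} to the union of each two, we see that the three densities have the same value $c>0$ at $x$. Then $F_x(r)\ge3cr-o(r)$, against \eqref{e:dens}. So $X$ contains no simple triod.

A continuum of finite length is a Lipschitz image of $[0,1]$ (see \cite{AO}), hence locally connected, and a nondegenerate locally connected continuum without simple triods is an arc or a simple closed curve \cite[8.40]{Na}. Using Lemma~\ref{l:nbhd} if $K$ is unbounded, we conclude that $K$ is a connected 1-manifold, possibly with boundary. By completeness, its noncompact ends have infinite length. We thus have a homeomorphic parametrization by length $\gamma:I\to K$, where $I$ is $[0,L]$, $[0,\infty)$, $\R$ or $\R/L\Z$. The density $f$ of $\mu$ is positive, continuous and locally concave on $I$, and \eqref{e:dens} holds for all $t\in I$.

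If $I$ is $\R$ or $\R/L\Z$, then $f$ is constant. By \eqref{e:dens} and \eqref{e:null}, $B(\gamma(t),r)\subset\gamma([t-r,t+r])$ for all $r$ (for $r\le L/2$ on the circle). Hence $\gamma$ is an isometry, and $K=X$ if $I=\R$.

In the remaining cases, let $p=\gamma(0)$ and, for small $t$, let $a=t-d(p,\gamma(t))$. The ball $B(\gamma(t),t-a/2)$ contains $\gamma(s)$ for $a/2<s<2t-a/2$ and, going through $p$, also for $0\le s<a/2$. By \eqref{e:dens},
$$
\int_0^{2t-a/2}f\le(2t-a)f(t),
$$
which forces $a=o(t)$. Since $K$ is open, it follows that $F_p(r)/r\to f(0)$, and \eqref{e:mono} gives $F_p(r)\le f(0)r$ for all $r$. In particular $\int_0^rf\le f(0)r$ for $r\in I$, so $f\le f(0)$ by concavity. On $[0,L]$ we also have $f\le f(L)$, while on $[0,\infty)$ a positive concave function is nondecreasing. In both cases $f$ is constant. Now \eqref{e:null} gives $B(p,r)\subset\gamma([0,r])$ for $r\in I$. Hence $d(p,\gamma(t))=t$, so that $\gamma$ is an isometry by the triangle inequality, and $K=X$ if $I=[0,\infty)$.
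\end{proof}

\begin{corollary}\label{c:block}
If $C_\mu(\lambda)\le\lambda$ and $X$ is disconnected, then $X$ has a block $A\ne X$.
\end{corollary}

\begin{proof}
A compact component has arbitrarily small compact open neighborhoods. If all the components were unbounded, they would be open by Lemma~\ref{l:nbhd}, and equal to $X$ by Proposition~\ref{p:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}]
We always have $C_\mu(\lambda)\ge\lambda$ by Proposition~\ref{p:nogap}. For $\HH$ on an interval or a circle, each $F_x$ is concave, so equality holds. The converse is Proposition~\ref{p:comp}, and the last assertion follows from Lemma~\ref{l:complete}(ii).
\end{proof}

\section{On the equality $C_{(X,d)}=2$}\label{s:two}

We will use the following notion, familiar from single linkage clustering.

\begin{definition}
A cluster is a block $Q$ such that $\delta(A)<\delta(Q)$ for every block $A\subsetneq Q$. Two disjoint clusters $Q,Q'$ are twins if $\delta(Q)=\delta(Q')=d(Q,Q')$.
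\end{definition}

\begin{theorem}\label{t:two}
Let $X$ be complete, with $C_{(X,d)}=2$. Up to a factor, there is exactly one measure $\mu$ with $C_\mu=2$. If $X$ is disconnected, then it has clusters $Q\neq X$, and:
\begin{enumerate}[(i)]
\item Every cluster $Q\ne X$ has a unique twin $Q'$, and $\mu(Q')=\mu(Q)$. The union $Q^+=Q\cup Q'$ is a cluster, and $\diam Q\le2\delta(Q)\le\delta(Q^+)$.
\item Every disconnected cluster is the union of two twins.
\item Every connected cluster is a point, or else a bounded interval or a circle on which $\mu$ is a multiple of $\HH$.
\end{enumerate}
\end{theorem}

Since $\delta(A\cap Q)\ge\min\{\delta(A),\delta(Q)\}$, for a cluster $Q$ and a block $A$ we have
\begin{equation}\label{e:nest}
A\cap Q\ne\emptyset\ \text{ and }\ \delta(A)\ge\delta(Q)\quad\Longrightarrow\quad Q\subset A.
\end{equation}
In particular, clusters with the same $\delta$ are equal or disjoint. The next lemma examines equality in the argument with two disjoint balls from \cite[Section 3]{ST}.

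\begin{lemma}\label{l:pair}
Let $C_\mu=2$, let $A$ be a block, and let $x\in A$, $y\notin A$ satisfy $d(x,y)=\delta(A)=\rho$. Then $P=\overline{B(x,\rho)}$ and $P'=\overline{B(y,\rho)}$ are twins of the same measure $m$, with $\delta(P)=\rho$. Moreover, $B(x,2\rho)\subset P\cup P'$, and $F_x(r),F_y(r)>m/2$ for $r>\rho/2$.
\end{lemma}

\begin{proof}
We have $F_x(\rho)+F_y(\rho)\le F_x(2\rho)\le2F_x(\rho)$, and the same with $x$ and $y$ exchanged. So equality holds throughout, and $F_x(\rho)=F_y(\rho)=:m$. By \eqref{e:null}, $B(x,2\rho)\subset P\cup P'$. Hence $P=A\cap B(x,2\rho)$ is a block of measure $m$ with $\delta(P)=\rho$. A block $S\subset P$ with $\delta(S)\ge\rho$ meets $B(x,\rho)$, so it contains $x$, and then all of $P$. Thus $P$ is a cluster. Finally, $2F_x(r)\ge F_x(2r)>m$ if $2r>\rho$. The same arguments apply to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
A minimizer $\mu$ exists by Lemma~\ref{l:complete}. By Theorem~\ref{t:conn} we may assume that $X$ is disconnected. Then there are blocks other than $X$ by Corollary~\ref{c:block}, and each contains a cluster by Lemma~\ref{l:pair}.

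(i) Apply Lemma~\ref{l:pair} to $A=Q$. Then $P=Q$, so $\diam Q\le2\rho$, and $Q'=P'$ is a twin of $Q$ with the same measure $m$. Clearly $\delta(Q^+)\ge\rho$. Suppose that equality holds, and take $u\in Q^+$, $v\notin Q^+$ with $d(u,v)=\rho$. By symmetry we may assume that $u\in Q$. Then $Q''=\overline{B(v,\rho)}$ is another twin of $Q$, disjoint from $Q'$. For $\rho/2<r\le\rho$, the balls $B(x,r)$ and $B(u,r)$ lie in $Q$ and have measure greater than $m/2$, so they meet. By compactness, some $z\in Q$ is within distance $\rho/2$ of both $x$ and $u$. Let $r=\rho_Q(z)\ge\rho$.

If $r=\rho$, then Lemma~\ref{l:pair}, applied to $z$ and a partner, puts $y$ and $v$ in one cluster with $\delta=\rho$. This cluster would equal both $Q'$ and $Q''$. If $r>\rho$, then $B(z,2r)$ contains the disjoint sets $Q$, $B(y,s)$ and $B(v,s)$ for some $s\in(\rho/2,\rho]$, and so $F_z(2r)>2m\ge2F_z(r)$. Both cases are impossible.

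Thus $\delta(Q^+)>\rho$, which also shows that the twin is unique. By \eqref{e:nest}, a block $S\subset Q^+$ with $\delta(S)>\rho$ contains one of the twins, hence $x$ and $y$, hence both twins. So $Q^+$ is a cluster. If $Q^+\ne X$, then Lemma~\ref{l:pair} gives $u\in Q^+$ with $F_u(r)>m$ for all $r>\delta(Q^+)/2$. Since $F_u(\rho)\le m$, we get $\delta(Q^+)\ge2\rho$.

(ii) If $R\subsetneq Q$ are clusters, then $\delta(R)<\delta(Q)$, so $Q$ meets the twin of $R$, and $R^+\subset Q$ by \eqref{e:nest}. As the measure doubles at each step, the sequence $R,R^+,R^{++},\dots$ reaches $Q$. Every disconnected cluster $Q$ contains such an $R$.

Part (iii) follows from Proposition~\ref{p:comp}. To prove uniqueness, note that clusters and twins depend only on $d$, and that the sequence $Q,Q^+,\dots$ exhausts $X$ by (i). The argument for (ii) shows that any two such sequences merge, so the measure of one cluster determines that of all the others. Splitting a cluster $Q\ne X$ for $k$ generations partitions it into connected clusters, on which $\mu$ is known, and clusters of diameter at most $2^{1-k}\delta(Q)$. Letting $k\to\infty$ determines the integral over $Q$ of every continuous function, and hence $\mu$.
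\end{proof}

\section{Extremal spaces for $1<\lambda<2$}\label{s:class}

Regard the two-point space $D_k=\{0,2^k\}$ as a group of order 2. Products carry the sum of the metrics, and in an infinite product we keep only the points at finite distance from 0. For $1\le n\le\infty$, let
$$
\mathcal S_0=\prod_{k<0}D_k,\quad\ \mathcal T_0=\R/2\Z,\quad\ \mathcal S_n=\mathcal S_0\times\prod_{0\le k<n}D_k,\quad\ \mathcal T_n=\mathcal T_0\times\prod_{0\le k<n}D_k.
$$
Binary expansions show that the Haar measure of $\mathcal S_n$ or $\mathcal T_n$, suitably normalized, satisfies $F_x(r)=\min\{r,2^n\}$. The three spaces of \cite{Ba} are $\R$, $\mathcal S_\infty$ and $\mathcal T_\infty$.

\begin{theorem}\label{t:class}
Let $X$ be complete and $1<\lambda<2$. Then $C_\mu(\lambda)=\lambda$ if and only if, up to isometry and rescaling of $d$ and $\mu$, the space is an interval with Lebesgue measure, or one of the groups $\mathcal S_n,\mathcal T_n$, $0\le n\le\infty$, with Haar measure. Every other complete space has $C_{(X,d)}(\lambda)>\lambda$.
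\end{theorem}

In preparation for the proof, suppose that $X$ is disconnected and $C_\mu(\lambda)\le\lambda$. Replacing $\lambda$ by its largest power below 2, we assume that $\sqrt2\le\lambda<2$. For a block $A\ne X$, set
$$
m_A(z)=F_z(\rho_A(z)),\qquad M(A)=\inf_{z\in X}m_A(z).
$$
We call $z$ \emph{tight} for $A$ if $m_A(z)=M(A)$, and in that case we put $\Gamma_A(z)=\overline{B(z,\rho_A(z))}$. If $r>\rho_A(z)$, then $F_z(r)>m_A(z)$. Therefore
\begin{equation}\label{e:side}
\text{a ball of measure at most $M(A)$ lies on one side of $A$.}
\end{equation}

\begin{lemma}\label{l:tight}
Tight points exist, and so $M=M(A)>0$. Moreover:
\begin{enumerate}[(i)]
\item $F_z(t\rho_A(z))\ge tM$ for every $z\in X$ and $0<t\le2$.
\item Let $z$ be tight, $w$ a partner of $z$, and $\rho=\rho_A(z)$. Then $w$ is tight, $\rho_A(w)=\rho$, and $F_z(t\rho)=tM$ for $t=\lambda-1,\,1,\,\lambda$.
\item In this situation $B(z,\lambda\rho)\subset\Gamma_A(z)\cup\Gamma_A(w)$. The set $\Gamma_A(z)$ is the intersection of $B(z,\lambda\rho)$ with the side of $z$, and it is a block of measure $M$.
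\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:add}, for any $z$ and any partner $w$,
\begin{equation}\label{e:key}
\lambda m_A(z)\ge F_z(\lambda\rho_A(z))\ge m_A(z)+F_w\big(\min\{(\lambda-1)\rho_A(z),\rho_A(w)\}\big).
\end{equation}
If $z$ is far enough from $A$, then $w\in A$ and the minimum is $\rho_A(w)$, so $m_A(w)<m_A(z)$. The infimum of $m_A$ can thus be taken over a compact set. It is attained because $m_A$ is lower semicontinuous, by Fatou's lemma.

For (i), apply Lemma~\ref{l:beta} to $G(t)=\inf_zF_z(t\rho_A(z))$. Its first hypothesis follows from \eqref{e:add} and $\rho_A(w)\le\rho_A(z)$.

If $z$ is tight, then \eqref{e:key} and (i) give $\lambda-1\ge\min\{(\lambda-1)\rho/\rho_A(w),1\}$. As $\lambda<2$, we get $\rho_A(w)=\rho$, equality in \eqref{e:key}, and $F_w((\lambda-1)\rho)=(\lambda-1)M$. Choose $j\ge1$ with $t=\lambda^j(\lambda-1)\in(1,\lambda]$. Since $z$ is a partner of $w$,
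$$
tM\ge F_w(t\rho)\ge m_A(w)+F_z((t-1)\rho)\ge m_A(w)+(t-1)M.
$$
So $w$ is tight, and exchanging $z$ and $w$ completes (ii). Equality in \eqref{e:key} means that $B(z,\rho)\cup B(w,(\lambda-1)\rho)$ has full measure in $B(z,\lambda\rho)$. With \eqref{e:null}, this gives (iii).
\end{proof}

Both sides contain tight points, so $M(A)=\min_Am_A\le\mu(A)$. We say that a block $W\ne X$ is \emph{full} if $M(W)=\mu(W)$. In that case every $z\in W$ is tight and $\Gamma_W(z)=W$. We say that $W\neq X$ is \emph{minimal} if $M(A)<M(W)$ for every block $A\subsetneq W$. Connected blocks are full by Lemma~\ref{l:tight}(iii), and full blocks are minimal.

Minimal blocks exist. Indeed, take a block $A_0\ne X$ from Corollary~\ref{c:block}. The family of blocks $A\subset A_0$ with $M(A)\ge M(A_0)$ is closed under nonempty differences, because $\rho_{A\setminus A'}\ge\min\{\rho_A,\rho_{A'}\}$. A strictly decreasing sequence in this family loses measure at least $M(A_0)$ at each step, so the family has a member which contains no other. That member is a minimal block.

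The following is the main step of the classification.

\begin{proposition}\label{p:split}
A disconnected minimal block $W$ is the disjoint union of two full blocks $P,P'$ of equal measure. The partners for $P$ of the points of $P$ lie in $P'$, and vice versa.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the nonempty family of blocks $A\subsetneq W$. Suppose that $A\in\mathcal F$ and that $x\in A$ is tight, with partner $y$. Then $y\in W$, since otherwise $M(W)\le m_W(x)\le M(A)$. By \eqref{e:side}, $\Gamma_A(y)\subset W$. Also $\delta(A)\le d(x,y)\le\diam W$, so \eqref{e:mono} gives
$$
\theta:=\inf_{A\in\mathcal F}\frac{M(A)}{\delta(A)}\ge\frac{\mu(W)}{2\lambda\diam W}>0.
$$
Let $\varphi=(1+\sqrt5)/2$. Fix $q\in(9/10,1)$ such that, if $\lambda<\varphi$,
\begin{equation}\label{e:q}
2+q\min\Big\{\lambda-1,\ \lambda^2-1-\frac1{q\lambda}\Big\}>\lambda^2.
\end{equation}
This is possible because the inequality holds for $q=1$. Let $\mathcal G$ be the family of those $A\in\mathcal F$ with $M(A)/\delta(A)\le\theta/q$, and choose $A\in\mathcal G$ with $\lambda M(A)>\sup_{\mathcal G}M$. Rescale $d$ and $\mu$ so that $M(A)=\delta(A)=1$. Then $\theta\ge q$, that is,
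\begin{equation}\label{e:star}
\mu(E)\ge M(E)\ge q\,\delta(E),\qquad E\in\mathcal F.
\end{equation}
Let $x\in A$ be tight, let $y$ be a partner, and put $\rho=d(x,y)\ge1$, $P=\Gamma_A(x)$ and $P'=\Gamma_A(y)$. Both blocks belong to $\mathcal F$ and have measure 1. Steps 1 and 2 apply equally to $x$ and to $y$; we write them for $x$, whose side we call $S$. By Lemma~\ref{l:tight}(iii),
$$
\delta:=\delta(P)\ge\min\{1,(\lambda-1)\rho\}\ge\lambda-1.
$$

\emph{Step 1: $P$ is full.} Suppose that $M(P)<1$. Let $u\in P$ be tight for $P$, with partner $v$, and put $\sigma=d(u,v)\ge\delta$ and $R=\Gamma_P(u)\subsetneq P$. We have $v\in S$, since otherwise $m_A(u)\le F_u(\sigma)<1$. The distance from $R$ to $P\setminus R$ is at least $(\lambda-1)\sigma$, so \eqref{e:star} yields
\begin{equation}\label{e:mass}
1=M(P)+\mu(P\setminus R)\ge q\delta+q\min\{\delta,(\lambda-1)\sigma\}\ge q\lambda\delta.
\end{equation}
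Hence $\delta\le1/(q\lambda)<1$, and therefore $\delta\ge(\lambda-1)\rho$.

Assume first that $\lambda<\varphi$. Take $b\notin P$ with $d(b,P)=\delta$. As $\delta<\delta(A)$, we have $B(b,\delta)\subset S\setminus P$. Let $s=\min\{\delta,(\lambda^2-1)\rho-\delta\}>0$. Since $\lambda^2\ge2$, the ball $B(x,\lambda^2\rho)$ contains the disjoint balls $B(x,\rho)$, $B(y,\rho)$ and $B(b,s)$. By Lemma~\ref{l:tight}(i), $F_b(s)\ge sM(P)/\delta\ge qs$. Thus $\lambda^2\ge2+qs$, which contradicts \eqref{e:q}.

Assume now that $\lambda\ge\varphi$, so that $\lambda(\lambda-1)\ge1$. If $x\in R$, then $\lambda\rho\le d(x,v)\le2\sigma$, because $v\in S\setminus P$. Hence $(\lambda-1)\sigma\ge1/2$, and \eqref{e:mass} gives the contradiction $1\ge q(\varphi-1/2)>1$. If $x\notin R$, consider any $z\in B(u,(\lambda-1)\sigma/2)\subset P$. Since $\rho_P(z)\le\sigma+d(z,u)$, we have
$$
B(z,\rho_P(z))\subset P\cap B(u,\lambda\sigma)=R.
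$$
So $z$ is tight for $P$ and $x\in P\setminus\Gamma_P(z)$. This gives $d(x,z)\ge\lambda\delta\ge\lambda(\lambda-1)\rho\ge\rho$. We have found an open ball in $P=\overline{B(x,\rho)}$ which misses $B(x,\rho)$, and this is absurd.

\emph{Step 2: the partners of the points of $P$ lie in $P'$.} For $z\in P$, let $r(z)=\rho_P(z)$, choose any partner $w(z)$ for $P$, and let $K(z)=\Gamma_P(w(z))$, a block of measure 1. By \eqref{e:side}, applied to the full block $P'$, either $K(z)=P'$ or $K(z)\cap P'=\emptyset$. Let $Z_1$ and $Z_2$ be the corresponding sets of points $z$. Then $r\ge1$ on $Z_1$. Also $r(x)=\rho$ and $x\in Z_1$, because $B(x,\lambda\rho)\subset P\cup P'$. Suppose that $Z_2\ne\emptyset$.

If $z_1\in Z_1$ and $z_2\in Z_2$, then Lemma~\ref{l:tight}(iii) gives
$$
\lambda r(z_1)\le d(z_1,w(z_2))\le d(z_1,z_2)+r(z_2),
$$
and the same with the indices exchanged. Hence $d(z_1,z_2)\ge(\lambda-1)\max_ir(z_i)\ge\lambda-1$. So $Z_1,Z_2\in\mathcal F$ and $\delta(Z_i)\ge\lambda-1$. By \eqref{e:star}, $1\ge2q(\lambda-1)$, which is false if $\lambda\ge\varphi$.

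If $\lambda<\varphi$, pick a point of the open set $Z_2$ in $B(x,\rho)$. Label this point and $x$ as $z,z'$, in such a way that $r(z)\ge r(z')$. Then $d(z,z')<\rho\le r(z)$, so $d(z,w(z'))<2r(z)$. Consequently, for some $t\in(\lambda^2-2,1]$, the ball $B(z,\lambda^2r(z))$ contains
$$
B(z,r(z)),\qquad B(w(z),r(z)),\qquad B(w(z'),t\,r(z')).
$$
These balls lie in the disjoint sets $P$, $K(z)$ and $K(z')$. Lemma~\ref{l:tight} now gives $\lambda^2\ge2+t$, a contradiction.

\emph{Step 3: $U=P\cup P'$ equals $W$.} Otherwise $U\in\mathcal F$. For $z\in U$, let $r(z)\ge1$ be its distance to the other half of $U$. By Steps 1 and 2, $F_z(r(z))=1$, and $B(z,\lambda r(z))$ lies in $U$ and has measure $\lambda$. Thus $M(U)\ge\lambda$. If we choose $z\in U$ with $\rho_U(z)=\delta(U)$, then Lemma~\ref{l:tight}(i) gives
$$
1=F_z(r(z))\ge\frac{r(z)}{\delta(U)}M(U)\ge\frac{M(U)}{\delta(U)}.
$$
So $U\in\mathcal G$ and $M(U)\ge\lambda M(A)$, contrary to the choice of $A$.
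\end{proof}

We call a block $W$ \emph{uniform of size $\rho$} if $\mu(W)=\rho$ and, for all $z\in W$, we have $B(z,\rho)\subset W$ and $F_z(r)=r$ for $r\le\rho$. Then $W=\overline{B(z,\rho)}$ for each $z\in W$, and $\diam W=\rho$. The next lemma parallels the analysis of Besicovitch pairs in \cite{Ba}.

\begin{lemma}\label{l:up}
A uniform block $W\ne X$ of size $\rho$ lies in a uniform block $W^*$ of size $2\rho$, and there is an isometry of $W\times\{0,\rho\}$ onto $W^*$ sending $(z,0)$ to $z$.
\end{lemma}

\begin{proof}
The block $W$ is full, and the case $t=\lambda-1$ of Lemma~\ref{l:tight}(ii) shows that $\rho_W=\rho$ on $W$. Let $z\in W$ have partner $w$, and let $K=\Gamma_W(w)$. By \eqref{e:mono}, \eqref{e:add} and Lemma~\ref{l:tight}(i),
$$
\rho+s\ge F_z(\rho+s)\ge\rho+F_w(s)\ge\rho+s,\qquad0<s\le\rho.
$$
Thus $F_w(s)=s$, and the same chain of inequalities holds with $z$ and $w$ exchanged. So $F_z(r)=F_w(r)=r$ for $r\le2\rho$ and, by \eqref{e:null},
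$$
B(z,\rho+s)\subset W\cup\overline{B(w,s)},\qquad B(w,\rho+s)\subset K\cup\overline{B(z,s)},\qquad0<s\le\rho.
$$
Together with the triangle inequality, these inclusions give
\begin{equation}\label{e:prod}
d(z,v)=\rho+d(w,v)\quad(v\in K),\qquad d(w,z')=\rho+d(z,z')\quad(z'\in W).
\end{equation}

If $z'\in B(z,\rho)$ has partner $w'$, then $w'\in B(z,2\rho)\setminus W\subset K$. Hence $B(w',\rho)\subset B(w,2\rho)\setminus W\subset K$, and $\Gamma_W(w')=K$ because both blocks have measure $\rho$. Any two balls of radius $\rho$ centered in $W$ meet, so $K$ does not depend on $z$ or $w$. For arbitrary $z,z'\in W$ with partners $w,w'$, we now get from \eqref{e:prod} that $\rho+d(z,z')=d(w,z')=\rho+d(w,w')$. So partners are unique and define an isometric map $\pi:W\to K$.

It remains to show that $\pi$ is onto. The images of two points of $W$ at distance $\rho$ are the centers of two disjoint balls of radius $\rho/2$ in $K$, whose union has full measure. So every $v\in K$ is within distance $\rho/2$ of some $w\in\pi(W)$. Then $\rho_W(v)\le3\rho/2$ and $B(v,\rho_W(v))\subset B(w,2\rho)\setminus W\subset K$. Thus $v$ is tight, and by Lemma~\ref{l:tight}(ii) it is the partner of a point of $W$. We take $W^*=W\cup K$ and send $(z,\rho)$ to $\pi(z)$.
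\end{proof}

\begin{lemma}\label{l:seed}
After rescaling $d$ and $\mu$, there is a uniform block of size 1 which is isometric to $\mathcal T_0$ or to $\mathcal S_0$.
\end{lemma}

\begin{proof}
Suppose first that some block $K$ is connected, and hence full. It is not a point, by the case $t=\lambda-1$ of Lemma~\ref{l:tight}(ii). By Proposition~\ref{p:comp}, it is an interval or a circle with a multiple of $\HH$. For $z\in K$, the function $F_z$ is concave on $(0,\rho_K(z)]$, and $F_z(r)/r$ has the same value at $(\lambda-1)\rho_K(z)$ and at $\rho_K(z)$. So $F_z$ is linear until it reaches $\mu(K)$. This fails at the point $L/4$ of $[0,L]$. Hence $K$ is a circle, and it is uniform of size 1 after rescaling.

Suppose now that no block is connected. Proposition~\ref{p:split} provides a full block $W_0$, say of measure 1, and lets us halve it indefinitely. For $z\in W_0$, let $W_k(z)$ be the block of generation $k$ containing $z$, which is full and has measure $2^{-k}$. Put $\rho_k=\rho_k(z)=\rho_{W_k(z)}(z)$, so that $\rho_{k+1}\le\rho_k$. By Lemma~\ref{l:tight},
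\begin{align*}
2^{-k-1}&=F_z(\rho_{k+1})\ge2^{-k}\rho_{k+1}/\rho_k,\\
(\lambda-1)2^{-k}&=F_z((\lambda-1)\rho_k)\ge2^{-k-1}\min\{2,(\lambda-1)\rho_k/\rho_{k+1}\}.
\end{align*}
Since $\lambda<2$, these give $\rho_k=2\rho_{k+1}$. In particular, the diameters of the blocks of generation $k$ tend to 0 uniformly. A partner $w$ of $z$ for $W_{k+1}(z)$ lies in the other half of $W_k(z)$, and $\rho_{k+1}(w)=\rho_{k+1}(z)$, by Proposition~\ref{p:split} and Lemma~\ref{l:tight}(ii). Hence $\rho_0(w)=\rho_0(z)$. By induction, $\rho_0$ takes the value $\rho_0(z)$ in every block of every generation. Being continuous, it is constant on $W_0$, and we rescale $d$ so that $\rho_0=1$.

For $z\in W_0$ we now have $F_z(r)\ge r$ on $(0,1]$, with equality at each $2^{-k}$. Since $C_\mu(\lambda)\le\lambda$, equality also holds at all the radii $\lambda^j2^{-k}\le1$, with $j,k\ge0$. If $\log_2\lambda$ is irrational, these radii are dense, and so $F_z(r)=r$ on $(0,1]$.

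If $\log_2\lambda$ is rational, then $1/\lambda$ is irrational and is one of those radii. Let $e=\max_{W_0}d(z,\cdot)\le1$, and suppose that $e<1$. For $e<r<1$ we have
$$
F_z(r/\lambda)\ge F_z(r)/\lambda=1/\lambda=F_z(1/\lambda).
$$
So the open set $\{e/\lambda<d(z,\cdot)<1/\lambda\}$ is empty, and $B(z,1/\lambda)$ is a block. It is then a union of blocks of one generation, and its measure $1/\lambda$ is rational, a contradiction. Hence some $z^*\in W_0$ has $d(z,z^*)=1$. The balls $B(z,r)$ and $B(z^*,1-r)$ are disjoint subsets of $W_0$, so $F_z(r)\le1-(1-r)$. Again $F_z(r)=r$ on $(0,1]$.

Thus each $W_k(z)$ is uniform of size $2^{-k}$, and $W_{k+1}(z)^*=\overline{B(z,2^{-k})}=W_k(z)$. Fix $z$. Composing the isometries of Lemma~\ref{l:up} identifies $W_0$ with $W_k(z)\times D_{-k}\times\dots\times D_{-1}$. The restrictions to $\{z\}\times D_{-k}\times\dots\times D_{-1}$ are compatible, and they define an isometry between dense subsets of $\mathcal S_0$ and $W_0$. It extends to the completions.
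\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
In the listed spaces each $F_x$ is concave, so $C_\mu(\lambda)\le\lambda$, and equality holds by Theorem~\ref{t:main}. Conversely, let $C_\mu(\lambda)=\lambda$. If $X$ is connected, apply Theorem~\ref{t:conn}. Otherwise, start from the block of Lemma~\ref{l:seed} and apply Lemma~\ref{l:up} repeatedly. Either we reach $X$ after $n$ steps, or the blocks exhaust $X$ and we put $n=\infty$. Then $X$ is isometric to $\mathcal S_n$ or $\mathcal T_n$, and $F_z(r)=\min\{r,2^n\}$ for all $z$. On a separable metric space there is, up to a factor, at most one measure for which $F_z$ is independent of $z$ \cite[Theorem 3.4]{Ma}. So $\mu$ is a Haar measure. The last assertion follows from Lemma~\ref{l:complete}(ii).
\end{proof}

Passing to the completion, we obtain a self-improvement property.

\begin{corollary}
On any metric space, if $C_\mu(\lambda)\le\lambda$ for one $\lambda\in(1,2)$, then $r\mapsto\mu(B(x,r))$ is concave for every $x$, and so $C_\mu(t)\le t$ for all $t>1$.
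\end{corollary}

\section{Examples}\label{s:ex}

We begin with subsets of Euclidean space, where dimension alone cannot separate a line from a smooth curve.

\begin{proposition}
If $X$ is a connected subset of Euclidean $\R^n$ which is not contained in a line, then $C_{(X,d)}>2$.
\end{proposition}

\begin{proof}
An isometric copy of an interval in $\R^n$ lies on a line. There is no isometric copy of a circle, since midpoints in $\R^n$ are unique. Apply Theorem~\ref{t:conn} to the closure of $X$, and use Lemma~\ref{l:complete}(i).
\end{proof}

Theorem~\ref{t:main} also gives the sharp doubling bound for powers of metrics.

\begin{proposition}
Let $\varrho$ be a quasi-metric on a set with more than one point, such that $\varrho^p$ is a metric for some $0<p\le1$. Then every doubling constant with respect to $\varrho$ is at least $2^p$, and this bound is sharp.
\end{proposition}

\begin{proof}
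Doubling a radius for $\varrho$ multiplies the radius for $\varrho^p$ by $\lambda=2^p$. Equality holds for $|x-y|^{1/p}$ on $\R$, with Lebesgue measure.
\end{proof}

Finally, Theorem~\ref{t:two} gives the structure of a disconnected space with $C_{(X,d)}=2$ and its minimizer, but not a list of isometry types. The next construction shows how large this class is. Iterating it produces every finite binary tree of clusters, with any choice of points, bounded intervals and circles as leaves.

\begin{proposition}
Let each of $X_1,X_2$ be a point or a compact space with least doubling constant 2. Let $X$ be their disjoint union, with all distances between $X_1$ and $X_2$ equal to some $D>2\max_i\diam X_i$. Then $C_{(X,d)}=2$.
\end{proposition}

\begin{proof}
Give each $X_i$ a probability measure with doubling constant at most 2, and let $x\in X_i$. If $r\le D/2$, then $B(x,2r)\subset X_i$. If $r>D/2$, then $B(x,r)\supset X_i$. In both cases $F_x(2r)\le2F_x(r)$.
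\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} G. Alberti and M. Ottolini, \emph{On the structure of continua with finite length and Go\l ab's semicontinuity theorem}, Nonlinear Anal. \textbf{153} (2017), 35--55.

\bibitem{AT} L. Ambrosio and P. Tilli, \emph{Topics on Analysis in Metric Spaces}, Oxford University Press, 2004.

\bibitem{Ba} D. Bate, \emph{A counterexample to the Hausdorff density conjecture}, arXiv:2501.05920.

\bibitem{BCCT} F. Benito F. de la Cigo\~na, F. Cabrera Linares, J. M. Conde Alonso and P. Tradacete, \emph{Minimizing measures for the doubling condition}, arXiv:2509.10943.

\bibitem{DST1} E. Durand-Cartagena, J. Soria and P. Tradacete, \emph{Doubling constants and spectral theory on graphs}, Discrete Math. \textbf{346} (2023).

\bibitem{DST2} E. Durand-Cartagena, J. Soria and P. Tradacete, \emph{The least doubling constant of a path graph}, Kyoto J. Math. \textbf{65} (2025).

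\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Re} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem{Sa} E. Saksman, \emph{Remarks on the nonexistence of doubling measures}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 155--163.

\bibitem{ST} J. Soria and P. Tradacete, \emph{The least doubling constant of a metric measure space}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 1015--1030; arXiv:1806.06758.

\bibitem{St} K.-T. Sturm, \emph{The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces}, arXiv:1208.0434.

\end{thebibliography}

\end{document}
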